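# The exact reliability function of the pentagon typewriter channel on an interval of rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the typewriter channel with five inputs and crossover probability 1/2, the reliability function $E(R)$ is finite and positive for $\log\sqrt5<R<\log(5/2)$. We prove that $E(R)=\log(5/2)-R$ on the upper 82% of this interval, where random codes are in fact optimal up to a constant factor in error probability. On the rest of the interval we determine $E(R)$ to within $0.0081$. The main tool is a reverse union bound valid for every code. We also obtain converses for other typewriter channels. For even alphabets and crossover probability at most 1/6, they give the exact limit of $E(R)$ at the zero-error capacity.

## 1. Introduction

The typewriter channel on $\mathbb Z_q$, $q\ge4$, maps $x$ to $x+1$ with probability $\varepsilon\in(0,1/2]$ and to $x$ otherwise. Let $P_e(M,n)$ be the least average error probability of a code with $M$ messages and length $n$, and let
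$$E(R)=\limsup_{n\to\infty}\frac1n\log\frac1{P_e(\lceil2^{nR}\rceil,n)}.$$
Here $\log$ is to base 2. We write $h$ for binary entropy and $D(\cdot\|\cdot)$ for binary divergence. The capacity is $C=\log q-h(\varepsilon)$.

For real $Q\ge2$ put
$$H_Q(\gamma)=h(\gamma)+\gamma\log(Q-1),\qquad \gamma_Q(\delta)=\frac{\big(\sqrt{(Q-1)(1-\delta)}-\sqrt\delta\big)^2}{Q}.$$
The function $r_Q=H_Q\circ\gamma_Q$ is the first linear programming bound [9]. It decreases from $\log Q$ to $0$ on $[0,1-1/Q]$. Denote its inverse by $\delta_Q$, and put
$$\Delta_Q(\rho,\tau)=D\big(\max\{\tau,\delta_Q(\rho)\}\,\big\|\,\tau\big).$$

### Previous results

Take $q=5$ and $\varepsilon=1/2$. Then $C=\log(5/2)\approx1.32193$, and the zero-error capacity is $C_0=\log\sqrt5\approx1.16096$ [6].

Random coding gives $E(R)\ge C-R$ [4]. Dalai and Polyanskiy [1], [2, Theorem 3] showed that $E(R)>C-R$ for $C_0<R<R^*\approx1.16629$. Their lower bound tends to $\frac25\log\frac43\approx0.16601$ as $R\downarrow C_0$.

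In the other direction, they bounded the minimum distance of codes and applied the straight-line bound [5] to obtain [1]
$$E(R)\le\delta_{\sqrt5}(R-C_0),\qquad E(R)\le\Big(1-\frac1{\sqrt5}\Big)\frac{C-R}{C-C_0}\approx3.43\,(C-R).\tag{1}$$
Both bounds tend to about $0.5528$ at $C_0$. The journal version [2] improves this converse using the distance distribution, following Kalai–Linial, Litsyn and Barg–McGregor. To my knowledge that is the best previous converse, and $E(R)$ was not known at any rate in $(C_0,C)$.

### New results

**Theorem 1.** Let $q=5$, $\varepsilon=1/2$, and $R_1=C_0+r_{\sqrt5}(1/2)\approx1.18955$. Then
$$\boxed{E(R)=\log(5/2)-R\qquad\text{for }R_1\le R<\log(5/2).}$$
More precisely:

**(a)** If $R_1<R<C$, then for all sufficiently large $n$,
$$\tfrac1{700}\,2^{-n(C-R)}\le P_e(\lceil2^{nR}\rceil,n)\le2^{-n(C-R)}.$$

**(b)** If $C_0<R\le R_1$, then
$$E(R)\le C-R+1-h\big(\delta_{\sqrt5}(R-C_0)\big).$$

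The excess over $C-R$ in (b) vanishes at $R_1$ and is always at most $1-h(1/\sqrt5)<0.0081$. With the lower bound of [1], it gives
$$0.1660<\lim_{R\downarrow C_0}E(R)<0.1691.$$

In particular $E(R)\le1.07\,(C-R)$ throughout $(C_0,C)$. No improvement of the minimum-distance bound behind (1), such as an analogue of the recent binary results [14], could give this. Indeed, pentagon codes with asymptotic rate $C$ and relative distance $1/4$ exist [3]. The argument for (1) therefore cannot go below $\frac14\frac{C-R}{C-C_0}>1.55\,(C-R)$.

**Theorem 2.**

**(a)** Let $q\ge7$ be odd and $\varepsilon=1/2$. Put $Q=1+1/\cos(\pi/q)$ and $\theta=q/Q$. For $\log\theta<R<C$,
$$E(R)\le\frac19\cdot\frac{C-R}{C-\log\theta}.$$

**(b)** Let $q\ge4$, $\varepsilon<1/2$ and $\alpha=\sqrt{\varepsilon(1-\varepsilon)}$. For $\log(q/2)<R<C$,
$$E(R)\le\max\Big\{\frac15,\ \log\frac q{1+2\alpha}-R+\Delta_2\Big(R-\log\frac q2,\frac{2\alpha}{1+2\alpha}\Big)\Big\}.$$

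**(c)** If $q\ge4$ is even and $\varepsilon\le1/6$, then
$$\lim_{R\downarrow\log(q/2)}E(R)=\frac12\log\frac1{2\alpha}.$$

In (a), the bound of [1] has $1-1/Q>1/2$ in place of $1/9$. Part (c) closes, for $\varepsilon\le1/6$, a factor-two gap pointed out in [2, Section III].

### Method

Section 2 shows that, for $\varepsilon=1/2$, the union bound is tight up to a constant for every code whose maximal-error exponent exceeds $1/9$ by a fixed amount. This is the main new step. Section 3 bounds the union sum from below by linear programming. The resulting converse meets the random coding bound at $R_1$ because $C-R_1>1/9$, and the straight-line argument carries this up to capacity. The plan of meeting the random coding line at one rate and then extending by the straight-line bound is that of Barg and McGregor for the binary symmetric channel [7]; see also Burnashev [8].

## 2. A reverse union bound

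Let $\varepsilon=1/2$. The output is $x+s$, with $s$ uniform in $\{0,1\}^n$. For a code $\mathcal C$ of size $M$, define
$$\mathcal L(y)=\{x\in\mathcal C:y-x\in\{0,1\}^n\},\qquad N(y)=|\mathcal L(y)|,\qquad F(x,s)=N(x+s)-1.$$
Repeated codewords are counted with multiplicity. Let $p_x=\Pr_s[F(x,s)>0]$ be the probability that the output is ambiguous when $x$ is sent. Let $\bar p$ and $p_{\max}$ be the average and maximum of $p_x$ over $\mathcal C$. The union bound says that $\bar p\le U$, where
$$U=\frac1M\sum_{x\in\mathcal C}\mathbb E_sF(x,s).$$
Grouping the pairs $(x,s)$ by their output gives
$$M2^nU=\sum_yN(y)(N(y)-1),\qquad M2^n\bar p=\sum_{y:N(y)\ge2}N(y).\tag{2}$$

**Proposition 3.** Every code with $U>0$ satisfies
$$\frac1n\log\frac1{p_{\max}}\le\frac19+\frac89\cdot\frac{\bar p}U.$$

**Proof.** Let $(X,S)$ have distribution $F(x,s)/Z$ on $\mathcal C\times\{0,1\}^n$, where $Z=M2^nU$. Given $X$, the vector $S$ takes at most $2^np_{\max}$ values. Write $S_{-i}$ for $S$ with coordinate $i$ deleted. By the chain rule, and since conditioning reduces entropy,
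$$\log\frac1{p_{\max}}\le n-H(S\mid X)\le\sum_{i=1}^n\big(1-H(S_i\mid X,S_{-i})\big).\tag{3}$$

Fix $i$ and put
$$a(x,s)=|\{x'\in\mathcal L(x+s):x'_i=x_i\}|,\qquad \vartheta(x,s)=\tfrac43\big(a(x,s)-1\big).$$
These quantities do not depend on $s_i$, because a word with $x'_i=x_i$ is compatible with both possible outputs in position $i$. Also $\vartheta=0$ whenever $F=0$. We use the convention $0/0=0$.

Fix $x$ and $s_{-i}$, and let $F_0,F_1$ be the values of $F$ at $s_i=0,1$. The standard inequality $1-h(p)\le(1-2p)^2$ and Cauchy–Schwarz give
$$(F_0+F_1)\Big(1-h\Big(\frac{F_0}{F_0+F_1}\Big)\Big)\le\frac{(F_0-F_1)^2}{F_0+F_1}\le\frac{(F_0-\vartheta)^2}{F_0}+\frac{(F_1-\vartheta)^2}{F_1}.$$
If $F_0F_1=0$, then $\vartheta=0$ and the last inequality is an equality. Summing over $x$ and $s_{-i}$,
$$Z\big(1-H(S_i\mid X,S_{-i})\big)\le\sum_{(x,s):F>0}\frac{(F-\vartheta)^2}F.\tag{4}$$

Group this sum by $y=x+s$. A list of size $N\ge2$ splits according to the $i$-th symbol into two classes, of sizes $b$ and $b'=N-b$. Its contribution is
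$$\frac{b\big(N-1-\frac43(b-1)\big)^2+b'\big(N-1-\frac43(b'-1)\big)^2}{N-1}=\frac{N(N-1)}9+\frac{16}9\cdot\frac{bb'}{N-1}.$$
To check this identity, expand the squares and use
$$b(b-1)+b'(b'-1)=N(N-1)-2bb',$$
$$b(b-1)^2+b'(b'-1)^2=N(N-1)^2-(3N-4)bb'.$$
Since $bb'\le N^2/4\le N(N-1)/2$, the contribution is at most $\frac19N(N-1)+\frac89N$. By (2), the right side of (4) is at most $Z(\frac19+\frac89\bar p/U)$. Substituting in (3) finishes the proof. ∎

We also need two standard reductions.

**Lemma 4 (expurgation).** If $P_e(M,n)<1/4$, there is a code of $\lceil M/2\rceil$ distinct words with $\bar p\le2P_e(M,n)$ and $p_{\max}\le4P_e(M,n)$.

**Proof.** Given the output, the message is uniform on its list. So an optimal code has $P_e(M,n)\ge\bar p/2$. Keep the $\lceil M/2\rceil$ messages with smallest $p_x$. Their average is at most $\bar p$, and their maximum is at most $2\bar p<1$ by Markov's inequality. Deleting messages does not increase any $p_x$. A repeated word has $p_x=1$, so none is kept. ∎

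**Lemma 5 (the straight-line argument of [5]).** For $1\le m\le n$ and $M'=\lceil\frac12M(2/q)^{n-m}\rceil$,
$$P_e(M,n)\ge\tfrac12P_e(M',m).$$

**Proof.** A value of the last $n-m$ outputs that is compatible with exactly $K$ messages has probability $K/(M2^{n-m})$. There are $q^{n-m}$ values, so $K\ge M'$ with probability at least $1/2$. Given these outputs, the message is uniform among the $K$ compatible ones. The conditional error probability is therefore at least $P_e(K,m)$. For $K\ge M'$ this is at least $P_e(M',m)$, as one sees by keeping the best $M'$ messages. ∎

## 3. A lower bound on the union sum

Fix a real $Q\ge2$ and let $L=Q-1$. Define the Krawtchouk polynomials on $\{0,\dots,n\}$ by
$$\sum_jK_j(z)w^j=(1+Lw)^{n-z}(1-w)^z.\tag{5}$$
Call $B=(B_0,\dots,B_n)$ *feasible* if $B_0=1$, all $B_z\ge0$, and Delsarte's inequalities $\sum_zB_zK_j(z)\ge0$ hold for all $j$. Write $|B|=\sum_zB_z$.

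The next proposition follows the linear programming approach to undetected error [10, 11] and to energy minimization [12, 13]. We give a full proof because we need non-integer $Q$ and the factor $1-o(1)$.

**Proposition 6.** Fix $0<t<1$ and $0<\rho<\log Q$, and let $\tau=Lt/(1+Lt)$. Any feasible sequences with $|B|\ge2^{n\rho-o(n)}$ satisfy
$$\sum_{z\ge1}B_zt^z\ge|B|\Big(\frac{1+Lt}Q\Big)^n2^{-n\Delta_Q(\rho,\tau)-o(n)}.$$
If $\rho>r_Q(\tau)$, the last factor can be replaced by $1-o(1)$.

**Proof.** Put $V_j=\binom njL^j$ and $\varphi_j=K_j/\sqrt{V_j}$. The $\varphi_j$ are orthonormal for the distribution $\mathrm{Bin}(n,L/Q)$, with $\varphi_0=1$ and $\varphi_j(0)=\sqrt{V_j}$. They satisfy the standard recurrence
$$z\varphi_j=-\beta_j\varphi_{j+1}+d_j\varphi_j-\beta_{j-1}\varphi_{j-1},$$
where
$$d_j=\frac{L(n-j)+j}Q,\qquad \beta_j=\frac{\sqrt{L(j+1)(n-j)}}Q\le n.$$
By (5), for $u\ge0$,
$$e^{-uz}=\sum_j\mu_j(u)\varphi_j(z),\qquad \mu_j(u)=\sqrt{V_j}\Big(\frac{1+Le^{-u}}Q\Big)^{n-j}\Big(\frac{1-e^{-u}}Q\Big)^j.\tag{6}$$

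Call a function *positive definite* if it is a nonnegative combination of the $\varphi_j$. Products of such functions are positive definite. To see this, write $K_j(|b|)=\sum_{|I|=j}\prod_{i\in I}\chi(b_i)$ for $b\in\{0,1\}^n$, where $\chi(0)=L$ and $\chi(1)=-1$. Then use $\chi^2=L+(L-1)\chi$ and $L\ge1$.

Fix $\gamma\in(0,L/Q)$ with $H_Q(\gamma)<\rho$, and put $k=\lceil\gamma n\rceil$. Then $n^2V_k=o(|B|)$. Let $J$ be the symmetric tridiagonal matrix indexed by $0,\dots,k-1$ with $J_{jj}=d_j$ and $J_{j,j+1}=-\beta_j$. Uniformly for $j<k$,
$$d_j-\beta_j-\beta_{j-1}=\frac{(\sqrt{L(n-j)}-\sqrt j)^2}Q-O(\sqrt n)=\Omega(n).$$
By Gershgorin's theorem, all eigenvalues of $J$ are at least 1 for large $n$.

Put $T(u)=e^{-uJ}$. Its entries are nonnegative for $u\ge0$, since the off-diagonal entries of $-J$ are. By the spectral theorem, $T_{00}$ is log-convex, and
$$T_{00}(u)\le e^{-(u-\lambda)}T_{00}(\lambda)\qquad(u\ge\lambda).\tag{7}$$

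*Step 1. For each fixed $\lambda>0$,*
$$\sum_{z\ge1}B_ze^{-\lambda z}\ge(1-o(1))\,|B|\,T_{00}(\lambda).\tag{8}$$

Let $g_u=\sum_{j<k}T_{j0}(u)\varphi_j$ and $c(u)=\beta_{k-1}T_{k-1,0}(u)\ge0$. Then $g_0=1$, and the recurrence gives $\partial_ug_u=-zg_u-c(u)\varphi_k$. Solving this equation,
$$e^{-\lambda z}=g_\lambda(z)+\varphi_k(z)\int_0^\lambda c(u)e^{-(\lambda-u)z}\,du.\tag{9}$$
Apply (9) again to the exponential inside the integral. With $(c*c)(u)=\int_0^uc(v)c(u-v)\,dv$, this gives
$$e^{-\lambda z}=f(z)+\varphi_k(z)^2\int_0^\lambda(c*c)(u)e^{-(\lambda-u)z}\,du,\tag{10}$$
where
$$f=g_\lambda+\varphi_k\int_0^\lambda c(u)g_{\lambda-u}\,du.$$
Thus $f$ is positive definite and $f(z)\le e^{-\lambda z}$. Since $\varphi_k$ is orthogonal to every $g_u$, the coefficient of $\varphi_0$ in $f$ is $T_{00}(\lambda)$. Feasibility now yields
$$\sum_{z\ge1}B_ze^{-\lambda z}\ge\sum_{z\ge0}B_zf(z)-f(0)\ge|B|\,T_{00}(\lambda)-f(0).\tag{11}$$

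It remains to bound $f(0)$. Setting $z=0$ and letting $\lambda\to\infty$ in (9) gives $\sqrt{V_k}\int_0^\infty c=1$. Hence (10) gives $f(0)=V_k\int_\lambda^\infty c*c$. By symmetry, nonnegativity and the semigroup law,
$$(c*c)(u)=\beta_{k-1}^2\int_0^uT_{0,k-1}(v)\,T_{k-1,0}(u-v)\,dv\le n^2u\,T_{00}(u).$$
With (7), this gives $f(0)\le(\lambda+1)n^2V_kT_{00}(\lambda)$. So (8) follows from (11).

*Step 2. Put*
$$\tau(\lambda)=\frac{Le^{-\lambda}}{1+Le^{-\lambda}},\qquad \Gamma(\lambda)=\gamma_Q(\tau(\lambda))=\frac{L(1-e^{-\lambda/2})^2}{Q(1+Le^{-\lambda})}.$$
*If $\Gamma(\lambda)<\gamma$, then $T_{00}(\lambda)=(1-o(1))\mu_0(\lambda)$.*

By (6) and (9), $e^{-uz}-g_u$ is positive definite. Therefore $T_{k-1,0}(u)\le\mu_{k-1}(u)$. Also $\mu_k\le\sqrt{Ln}\,\mu_{k-1}$ by (6). Taking the coefficient of $\varphi_0$ in (9),
$$0\le\mu_0(\lambda)-T_{00}(\lambda)=\int_0^\lambda c(u)\mu_k(\lambda-u)\,du\le n\sqrt{Ln}\int_0^\lambda\mu_{k-1}(u)\mu_{k-1}(\lambda-u)\,du.$$
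By (6), the last integrand equals $\mu_0(\lambda)\Pr[\mathrm{Bin}(n,\pi_u)=k-1]$, where
$$\pi_u=\frac{L(1-e^{-u})(1-e^{-(\lambda-u)})}{Q(1+Le^{-\lambda})}\le\Gamma(\lambda)<\gamma.$$
By Hoeffding's inequality this probability is exponentially small, uniformly in $u$. This proves Step 2.

*Step 3. Conclusion.* Let $e^{-\lambda}=t$. If $\rho>r_Q(\tau)=H_Q(\Gamma(\lambda))$, choose $\gamma$ slightly larger than $\Gamma(\lambda)$. Steps 1 and 2 give the claim with the factor $1-o(1)$.

Otherwise, there is $\lambda_0\in(0,\lambda]$ with $\tau(\lambda_0)=\delta_Q(\rho)$, that is, $H_Q(\Gamma(\lambda_0))=\rho$. Take $0<\lambda_2<\lambda_1<\lambda_0$. Since $\Gamma$ is strictly increasing, we may choose $\gamma\in(\Gamma(\lambda_1),\Gamma(\lambda_0))$. Put $\Phi(u)=\log\frac{1+Le^{-u}}Q$. Step 2 at $\lambda_1$ and $\lambda_2$, together with log-convexity, gives
$$\frac1n\log T_{00}(\lambda)\ge\Phi(\lambda_1)+(\lambda-\lambda_1)\frac{\Phi(\lambda_1)-\Phi(\lambda_2)}{\lambda_1-\lambda_2}-o(1).$$
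Insert this in (8), let $n\to\infty$, and then let $\lambda_1,\lambda_2\to\lambda_0$. The right side tends to
$$\Phi(\lambda_0)+(\lambda-\lambda_0)\Phi'(\lambda_0)=\Phi(\lambda)-D\big(\tau(\lambda_0)\,\|\,\tau(\lambda)\big)=\Phi(\lambda)-\Delta_Q(\rho,\tau).\qquad∎$$

## 4. Proofs of Theorem 1 and Theorem 2(a)

Let $q\ge5$ be odd and $\varepsilon=1/2$. Put $L=1/\cos(\pi/q)$, $Q=1+L$ and $\theta=q/Q$. For $q=5$ we have $Q=\theta=\sqrt5$.

Consider a code of $M$ distinct words. Let $MA_z$ be the number of ordered pairs $(x,x')$ of codewords such that $x'-x\in\{0,\pm1\}^n$ has exactly $z$ nonzero entries. Such a pair has $2^{n-z}$ common outputs, so $U=\sum_{z\ge1}A_z2^{-z}$.

The following reduction to a Hamming scheme with non-integer parameter is due to Dalai and Polyanskiy [1, 3]. Let $\Pi$ be the cyclic shift matrix on $\mathbb Z_q$, and put
$$G_0=I+\tfrac L2(\Pi+\Pi^{-1}),\qquad G_1=LI-\tfrac L2(\Pi+\Pi^{-1}).$$
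Both matrices are positive semidefinite, since the spectrum of $\Pi+\Pi^{-1}$ lies in $[-2/L,2]$. Hence so is the coefficient of each power of $w$ in $(G_0+wG_1)^{\otimes n}$. The $(x,x')$ entry of this tensor power is
$$(L/2)^z(1+Lw)^{n-z}(1-w)^z$$
for a pair as above, and is zero if $x'-x\notin\{0,\pm1\}^n$. Summing over pairs of codewords shows that $B_z=A_z(L/2)^z$ is feasible. The all-ones vector is an eigenvector of $G_0^{\otimes n}$ with eigenvalue $Q^n$, so
$$|B|=\frac1M\langle1_{\mathcal C},G_0^{\otimes n}1_{\mathcal C}\rangle\ge M(Q/q)^n.$$

Suppose $M=2^{nR+o(n)}$ with $\log\theta<R<C$. Proposition 6 with $t=1/L$ and $\tau=1/2$ gives
$$U\ge M(2/q)^n\,2^{-n\Delta_Q(R-\log\theta,\,1/2)-o(n)},\tag{12}$$
and
$$U\ge(1-o(1))\,M(2/q)^n\qquad\text{if }R>\log\theta+r_Q(1/2).\tag{13}$$

We claim that, for any such sequence $M$,
$$\limsup_{n\to\infty}\frac1n\log\frac1{P_e(M,n)}\le\max\Big\{\frac19,\ C-R+\Delta_Q\big(R-\log\theta,\tfrac12\big)\Big\}.\tag{14}$$
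Suppose $P_e(M,n)\le2^{-nE'}$ for infinitely many $n$, where $E'>1/9$. The codes of Lemma 4 have $U>0$ by (12), and $p_{\max}\le4\cdot2^{-nE'}$. Proposition 3 gives
$$2\cdot2^{-nE'}\ge\bar p\ge\frac{9E'-1-o(1)}8\,U.$$
By (12), $E'$ is at most the second term of the maximum. This proves (14).

**Proof of Theorem 1(b).** For $R\le R_1$ we have $C-R>0.13>1/9$ and $\delta_{\sqrt5}(R-C_0)\ge1/2$. Apply (14), using $D(\delta\|1/2)=1-h(\delta)$. ∎

**Proof of Theorem 1(a).** A uniformly random word is compatible with a given output with probability $(2/5)^n$. Random coding therefore gives
$$P_e(M,n)\le(M-1)(2/5)^n,\tag{15}$$
which proves the upper bound.

For the lower bound, let $M=\lceil2^{nR}\rceil$ and $R'=\min\{R,1.19\}>R_1$. Put
$$m=\Big\lfloor n\,\frac{C-R}{C-R'}\Big\rfloor,\tag{16}$$
and let $M'$ be as in Lemma 5. Then $M'=2^{mR'+O(1)}$.

Apply Lemma 4 with $M'$ messages and length $m$. Since $C-R'>0.1319$, (15) shows that the resulting code has $p_{\max}\le2^{-0.1319m}$ for large $m$. Proposition 3 and (13) give
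$$2P_e(M',m)\ge\bar p\ge\frac{9(0.1319)-1}8\,U\ge\frac U{43}\ge\frac{1-o(1)}{86}\,M'(2/5)^m.$$
Since $M'(2/5)^m\ge\frac12M(2/5)^n$, Lemma 5 yields
$$P_e(M,n)\ge\frac{1-o(1)}{688}\,M(2/5)^n.$$
This proves (a). Together with (b) and (15) at $R=R_1$, it gives $E(R)=C-R$ on $[R_1,C)$. ∎

**Proof of Theorem 2(a).** For $q\ge7$ we have $L<1.11$. The second term of the maximum in (14) is then at most
$$\log Q-h(L/Q)=\frac LQ\log L<0.08<\frac19.$$
For any $R'\in(\log\theta,R)$, apply Lemma 5 with $m$ as in (16), and then (14) at rate $R'$. This gives $E(R)\le\frac19\frac{C-R}{C-R'}$. Let $R'\downarrow\log\theta$. ∎

## 5. Other crossover probabilities

Now let $\varepsilon<1/2$, and let $\nu$ be the product Bernoulli$(\varepsilon)$ law of the noise $s$. Reveal the weight $|s|$ to the decoder, which can only lower the error probability. The lists become
$$\mathcal L(y,\ell)=\{x\in\mathcal C:y-x\in\{0,1\}^n,\ |y-x|=\ell\}.$$
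Put $F(x,s)=|\mathcal L(x+s,|s|)|-1$. Define $p_x,\bar p,p_{\max}$ and $U$ as before, with $s\sim\nu$. The message is again uniform on its list, so Lemma 4 holds unchanged.

**Proposition 7.** If $U>0$, then
$$\frac1n\log\frac1{p_{\max}}\le\frac15+\Big(2+2\log\frac1\varepsilon\Big)\frac{\bar p}U.$$

**Proof.** Write $\operatorname{Ent}F=\mathbb E[F\ln F]-\mathbb EF\ln\mathbb EF$, with expectation over $s\sim\nu$. Let $\operatorname{Ent}_i$ and $\mathbb E_i$ act on $s_i$ alone. Jensen's inequality and tensorization of entropy [15, Theorem 4.10] give, respectively,
$$MU\ln\frac1{p_{\max}}\le\sum_x\operatorname{Ent}F(x,\cdot)\le\sum_{i=1}^n\sum_x\mathbb E\operatorname{Ent}_iF(x,\cdot).\tag{17}$$

Fix $i$, and let $a(x,s)$ count the words $x'\in\mathcal L(x+s,|s|)$ with $x'_i=x_i$. As before, $a$ does not depend on $s_i$. Define the nonnegative functions
$$\psi_1=F\ln\frac1\varepsilon,\qquad \psi_2=F\ln\frac F{4a/3}-F+\frac43a.$$
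We have $\operatorname{Ent}_iF\le\mathbb E_i\psi_1$ because $F\le\mathbb E_iF/\varepsilon$. We have $\operatorname{Ent}_iF\le\mathbb E_i\psi_2$ because $u\ln(u/v)-u+v\ge0$, applied with $u=\mathbb E_iF$ and $v=4a/3$. Use the first bound when $a=1$ and the second when $a\ge2$.

All pairs $(x,s)$ belonging to one list have the same weight $\nu(s)$. A singleton list contributes zero. Consider a list of size $N\ge2$, split by the $i$-th symbol into classes of sizes $\xi N$ and $(1-\xi)N$. At most two members have $a=1$, and they contribute at most $2N\ln(1/\varepsilon)$. Using $\ln F\le\ln N$, the sum of $\psi_2$ over the whole list is at most
$$N(N-1)\Big(\kappa(\xi)+\frac13-\ln\frac43\Big)+\frac43N,\qquad \kappa(\xi)=h(\xi)\ln2-\frac83\xi(1-\xi).$$

The function $\kappa$ is symmetric about $1/2$, concave on $[0,1/4]$ and convex on $[1/4,3/4]$. Its maximum is therefore attained in $[0,1/4]$. We have $\kappa(1/9)<0.0855$ and $\kappa'(1/9)=\ln8-\frac{56}{27}\in(0,0.006)$. The tangent line at $1/9$ then gives $\kappa<0.087$. Hence
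$$\kappa(\xi)+\tfrac13-\ln\tfrac43<0.133<\tfrac15\ln2.$$
Summing over lists with their weights,
$$\sum_x\mathbb E\operatorname{Ent}_iF\le\frac{\ln2}5MU+\Big(\frac43+2\ln\frac1\varepsilon\Big)M\bar p.$$
Substitute in (17) and divide by $nMU\ln2$. ∎

**Proof of Theorem 2(b).** Define $A^\circ_z$ like $A_z$, but count only pairs for which $x'-x$ has equally many entries $+1$ and $-1$. Only such pairs can share a list. For such a pair, $x'$ lies in the list with probability $\alpha^z$ when $x$ is sent. Thus $U=\sum_{z\ge1}A^\circ_z\alpha^z$.

Repeat the matrix argument of Section 4 with $Q=2$ and
$$G_0=I+\tfrac12(e^{i\omega}\Pi+e^{-i\omega}\Pi^{-1}),\qquad G_1=2I-G_0.$$
These matrices are positive semidefinite for every real $\omega$. Averaging $(G_0+wG_1)^{\otimes n}$ over $\omega\in[0,2\pi]$ removes exactly the pairs with unequal numbers of $+1$ and $-1$. So $B_z=2^{-z}A^\circ_z$ is feasible. The all-ones vector is an eigenvector of $G_0$ with eigenvalue $1+\cos\omega$, so
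$$|B|\ge\frac M{q^n}\cdot\frac1{2\pi}\int_0^{2\pi}(1+\cos\omega)^n\,d\omega=\frac M{(2q)^n}\binom{2n}n\ge\frac{M(2/q)^n}{2n+1}.$$
For $M=2^{nR+o(n)}$, Proposition 6 with $t=2\alpha$ gives
$$U\ge M\Big(\frac{1+2\alpha}q\Big)^n2^{-n\Delta_2\left(R-\log\frac q2,\ \frac{2\alpha}{1+2\alpha}\right)-o(n)}.$$
Now argue as for (14), with Proposition 7 in place of Proposition 3. ∎

**Proof of Theorem 2(c).** As $R\downarrow\log(q/2)$, the second term of the maximum in (b) tends to
$$\log\frac2{1+2\alpha}+D\Big(\frac12\,\Big\|\,\frac{2\alpha}{1+2\alpha}\Big)=\frac12\log\frac1{2\alpha}.$$
For $\varepsilon\le1/6$ this is at least $\frac14\log\frac95>\frac15$, which gives the upper bound.

For even $q$, Theorem 2 of [2] states that $E(R)$ is at least the expurgated exponent of the binary symmetric channel with crossover probability $\varepsilon$ at rate $R-\log(q/2)$. That exponent tends to $\frac12\log\frac1{2\alpha}$ as the rate tends to zero. ∎

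## 6. What remains open

For the pentagon with $\varepsilon=1/2$, the exact value of $E(R)$ on $(C_0,R_1)$ is not determined here. The formula $E(R)=C-R$ cannot hold on all of that interval, by [1]. The rate at which it begins to hold lies between $R^*\approx1.1663$ and $R_1\approx1.1895$. Whether the random coding exponent is exact near capacity for odd $q\ge7$ also remains open.
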